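\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{times}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\depth{\operatorname{depth}}
\newcommand\codim{\operatorname{codim}}
\newcommand\reg{\operatorname{reg}}
\newcommand\rank{\operatorname{rank}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\pd{\operatorname{pd}}
\newcommand\coker{\operatorname{coker}}
\newcommand\ini{\operatorname{in}}
\newcommand\PP{\mathbb P}
\newcommand\CC{\mathbb C}
\newcommand\OO{\mathcal O}
\newcommand\DD{\mathcal D}
\newcommand\NN{\mathcal N}

\begin{document}

\title[Varieties of small degree]
{On varieties of degree less than twice the codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

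\begin{abstract}
Let $X$ be a complex projective variety, with arbitrary singularities,
which is not a cone and satisfies $\deg X<2\codim X$. We show that
$\dim X\leq\deg X$ unless $X$ is the Grassmannian of lines in $\PP^4$,
and we list all cases of equality. For $\deg X=2\codim X$ the dimension
is unbounded. The main family in the list consists of the varieties of
binary forms with a common root. For the general member of this family we
determine the Betti diagram, in every degree and codimension.
\end{abstract}

\maketitle

\section{Introduction}

By a variety $X\subset\PP^r$ we mean an integral closed subscheme of complex
projective space which lies in no hyperplane. The number
$k=\deg X-\codim X-1$ is non-negative. The varieties with $k=0$ were
classified by Del Pezzo and Bertini (cf.\ \cite{EH}). Those with $k=1$, the
{\sl varieties of almost minimal degree}, were studied by Fujita \cite{Fu},
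by Hoa, St\"uckrad and Vogel \cite{HSV}, and by Brodmann and Schenzel
\cite{BS1,BS2}.

In \cite{BS1} Brodmann and Schenzel list the Betti diagrams for $k=1$ and
$\codim X\leq4$. They point out that the dimension is severely restricted.
If $k=1$, $\codim X\geq3$ and $X$ is not a cone, then $\dim X>\deg X$ occurs
only for the Grassmannian $\mathbb G(1,4)\subset\PP^9$. For smooth varieties
there is a similar statement in all degrees, conjectured by Barth and Ionescu
and recently proved by Fedorov \cite{Fe}: if $\dim X>\deg X$, then $X$ is a
complete intersection or $\mathbb G(1,4)$.

For singular varieties, bounds on the dimension come from the extension
theory of Zak, L'vovsky and Wahl (cf.\ \cite{Lv,W}). The closest work is
that of Ciliberto and Dedieu \cite{CD}. They study the extensions of a smooth
linearly normal curve of genus $g\geq2$ whose degree is at least $4g-4$, or
at least $2g+3$ in the hyperelliptic case.

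Our purpose is to treat the whole range $\deg X<2\codim X$, in which $k$ may
be arbitrarily large. We assume neither normality nor linear normality. We
prove that $\mathbb G(1,4)$ remains the only variety with $\dim X>\deg X$
which is not a cone, and we classify those with $\dim X=\deg X$. This range
of degrees is optimal. We then compute the Betti diagram of the general
variety in the main family of the classification. For $k=1$ this recovers
three of the diagrams of \cite{BS1}. It also gives minimal generators for
the ideal of binary forms of equal degree with a common root, as asked for by
Conner, Micha\l ek, Schindler and Szendr\H oi \cite{CMSS}.

The classification has two main tools. The first is a criterion for $X$ to be
a cone. It uses the complete linear series of a curve section, even when this
series does not extend to $X$. The second is an estimate for $\dim X$ obtained
from the differential of the adjunction map.

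\section{Main Results}

We write $d=\dim X$, $c=\codim X$, $\delta=\deg X$ and $k=\delta-c-1$. Thus
$\delta<2c$ is equivalent to $\delta\geq2k+3$. Let $S$ be the coordinate ring
of $\PP^r$ and $A_X=S/I_X$ that of $X$. As in \cite{BS1}, the entry in column
$i\geq1$ and row $j$ of the Betti diagram is
\[
\beta_{i,j}=\dim_\CC\Tor_i^S(\CC,A_X)_{i+j}.
\]

Let $c\geq1$, and let $m_0\geq\dots\geq m_c\geq1$ be integers with sum
$\delta$. The {\sl resultant variety}
\[
R(m_0,\dots,m_c)\subset\PP^{\delta+c}
\]
consists of the tuples $(F_0,\dots,F_c)$ of binary forms of degrees
$m_0,\dots,m_c$ which have a common zero in $\PP^1$. Its dimension and its
degree both equal $\delta$. We call it {\sl balanced} if $m_0-m_c\leq1$.
Further, let $W_c\subset\PP^{3c-1}$ be the variety of pairs $(M,y)$, where
$M$ is a $2\times c$ matrix, $y\in\CC^c$, $\rank M\leq1$ and $My=0$.

\begin{theorem}\label{T1} $(\dim X\geq\deg X)$
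Let $X\subset\PP^r$ be a variety with $\delta<2c$ which is not a cone. Then
$d\geq\delta$ if and only if $X$ is projectively equivalent to one of the
following:
\begin{itemize}
\item[(a)] A resultant variety $R(m_0,\dots,m_c)$. Here $d=\delta$.
\item[(b)] The variety $W_c$ with $c\geq4$. Here $d=\delta=2c-1$.
\item[(c)] A hyperplane section of $\mathbb G(1,4)\subset\PP^9$. Here
$d=\delta=5$.
\item[(d)] The Grassmannian $\mathbb G(1,4)$. Here $d=6$ and $\delta=5$.
\end{itemize}
\end{theorem}

The resultant varieties also account for dimensions far below $\delta$.

\begin{theorem}\label{T2} $(\dim X>2k+3)$
Let $X\subset\PP^r$ be a variety with $\delta<2c$ and $d>2k+3$ which is
neither a cone nor $\mathbb G(1,4)$. Then:
\begin{itemize}
\item[(a)] $X$ is a finite birational projection of a smooth rational normal
scroll.
\item[(b)] As a set, $X$ is a linear section of a resultant variety of
codimension $c$ and degree $\delta$.
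\item[(c)] If $k\geq1$, then $\depth A_X\leq k+3$.
\end{itemize}
\end{theorem}

The bounds $2c$, $2k+3$ and $k+3$ are all sharp (cf.\ Section 4). Our next
result needs no upper bound on the degree.

\begin{theorem}\label{T3} (Betti diagrams)
Let $\delta>c\geq1$. The general projection of the Segre variety
$\PP^1\times\PP^{\delta-1}$ to $\PP^{\delta+c}$ is the balanced resultant
variety $X=R(m_0,\dots,m_c)$. It has the following properties:
\begin{itemize}
\item[(a)] For $i,j\geq1$,
\[
\beta_{i,j}=\sum_h\binom{h_0+\dots+h_j}{i-1}.
\]
The sum runs over the sequences $h=(h_0,\dots,h_{j+1})$ of non-negative
integers with
\[
h_s+h_{s+1}\leq c-1\ \text{ for }0\leq s\leq j,\qquad
h_0+\dots+h_{j+1}=(j+1)c-\delta.
\]
\item[(b)] $\reg I_X=m_0+m_1$, and the projective dimension of $A_X$ is
\[
p=1+\min\{(m_0+m_1)c-\delta,\ m_0(c-1)\}.
\]
In particular $p=2c-1$ if $c+2\leq\delta\leq2c+2$.
\end{itemize}
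\end{theorem}

\begin{corollary}\label{C1}
Let $X\subset\PP^{d+c}$ be a general projection of a smooth scroll
$S(a_1,\dots,a_d)$ of degree $\delta>c\geq1$ with $|a_i-a_j|\leq1$ for all
$i,j$. If $d+c\geq p$, then $X$ has the Betti diagram of Theorem \ref{T3}.
This applies whenever $c+2\leq\delta\leq2c+2$ and $d\geq c-1$.
\end{corollary}

For an arbitrary variety, $\pd A_X$ is bounded in terms of the degree by way
of the solution of Stillman's conjecture (cf.\ \cite{CCMPV}). In our range the
bound is linear.

\begin{corollary}\label{C2}
Every variety with $\deg X<2\codim X$ satisfies
$\pd A_X\leq\deg X+\codim X$.
\end{corollary}

\section{The Proofs}

We begin with the projections of scrolls. The dimension and the degree in
part (a) below are well known (cf.\ \cite{CMSS}).

\begin{lemma}\label{L1}
\begin{itemize}
\item[(a)] $R(m_0,\dots,m_c)$ is a finite birational projection of
$\PP^1\times\PP^{\delta-1}$. It has dimension and degree $\delta$, and it is
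not a cone.
\item[(b)] Let $X$ be a finite birational projection of a smooth rational
normal scroll, and assume that $X$ is not a cone. Then statements {\rm(b)} and
{\rm(c)} of Theorem \ref{T2} hold. Moreover $d\leq\delta$, with equality if
and only if $X$ is a resultant variety.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The bilinear map $(\ell,G_0,\dots,G_c)\mapsto(\ell G_0,\dots,\ell G_c)$,
with $\deg\ell=1$ and $\deg G_u=m_u-1$, defines the projection. The fibre
over $F$ is the common zero scheme of the $F_u$. It is finite, and for general
$F$ in the image it is one reduced point.

Let $x$ be the zero of $\ell$. If $F'$ is tangent to the image at a general
point $\ell G$, then $(F'_u(x))_u$ is a multiple of $(G_u(x))_u$. As
$c\geq1$, this holds for general $x$ and $G$ only if $F'=0$. So there is no
vertex.

(b) Put $V=S_1$. The projection is given by an exact sequence on $\PP^1$
\begin{equation}\label{quot}
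0\to\bigoplus_{u=0}^c\OO(-m_u)\to V\otimes\OO\to E\to0,
\end{equation}
where the scroll is $\PP(E)$. We have $\sum m_u=\delta$, and $m_u\geq1$
because $V\subset H^0(E)$. The first arrow yields a linear map
$\rho:V^*\to\bigoplus H^0(\OO(m_u))$. A point $v$ lies on the ruling over
$x\in\PP^1$ if and only if all components of $\rho(v)$ vanish at $x$. Since
$X$ is not a cone, $\rho$ is injective. It identifies $X$ with a linear
section of $R(m_0,\dots,m_c)$, and it is bijective if and only if $d=\delta$.

Let $B$ be the coordinate ring of the scroll. If $k\geq1$, then
$B/A_X\neq0$. Under $\rho$, the support of this module consists of tuples
with a common quadratic factor. These form an affine variety of dimension at
most $2+\sum(m_u-1)=k+2$. So $H^i_{S_+}(B/A_X)\neq0$ for some
$i\leq\min\{k+2,d\}$. As $B$ is Cohen-Macaulay of dimension $d+1$, it follows
that $H^{i+1}_{S_+}(A_X)\neq0$.
\end{proof}

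Next we fix some notation for a variety $X$ with $d\geq2$. Let $Y\to X$ be a
resolution of singularities, $L$ the pull-back of $\OO_X(1)$, and
$q=h^1(\OO_Y)$. Let $X'$ be the image of $Y$ under $|L|$. Then $X$ is a finite
birational projection of $X'$. In particular, if $X'$ is a cone, so is $X$.

General forms $z_1,\dots,z_{d-1}\in V=S_1$ cut out smooth irreducible
subvarieties
\[
Y=Y_d\supset Y_{d-1}\supset\dots\supset Y_1=C.
\]
The genus $g$ of $C$ is the {\sl sectional genus} of $X$. The normal bundle
of $C$ in $Y$ is $L^{\oplus(d-1)}$. The image of $V$ in $H^0(C,L)$ has
dimension $c+2$ and defines a birational morphism.

\begin{lemma}\label{L2}
\begin{itemize}
\item[(a)] The restriction $H^1(\OO_Y)\to H^1(\OO_{Y_i})$ is bijective for
$i\geq2$ and injective for $i=1$.
\item[(b)] If $q=0$, then the restrictions $H^0(Y,L)\to H^0(C,L)$ and
$H^0(K_Y+(d-1)L)\to H^0(K_C)$ are surjective. The first has a kernel of
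dimension $d-1$. The second is bijective if $\delta>2g-2$.
\item[(c)] If $g=0$, then $X'$ is a variety of minimal degree.
\item[(d)] If $\delta<2c$, then $g\leq k$, and hence $\delta\geq2g+3$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $L$ is nef and big on $Y_i$, the Kawamata-Viehweg theorem gives
\begin{equation}\label{KV}
H^a(Y_i,L^{-b})=0\quad\text{for }a<i\text{ and }b\geq1
\end{equation}
(cf.\ \cite[4.3.1]{La}). The restriction sequences and Serre duality now give
(a) and (b), except for the last assertion. For that, note that
$(K_{Y_i}+(i-2)L)\cdot L^{i-1}=2g-2-\delta<0$, so that $K_{Y_i}+(i-2)L$ has
no sections.

If $g=0$, then $q=0$ and $h^0(Y,L)=d+\delta$, which proves (c). If
$\delta<2c$, then $L|_C$ is non-special by Clifford's theorem. So
$c+2\leq\delta-g+1$, which proves (d).
\end{proof}

{\sl In Lemmas \ref{L3}--\ref{L6} we assume that $X$ is not a cone, that
$\delta<2c$, and that $g\geq1$.}

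Let $\DD$ be the bundle of differential operators $L\to\OO_Y$ of order at most
one, and let $\DD_C$ be the corresponding bundle for $L|_C$. There are exact
sequences
\begin{gather}
0\to L^{-1}|_C\to\DD_C\to T_C\otimes L^{-1}\to0,\label{symb}\\
0\to\DD_C\to\DD|_C\to\OO_C^{d-1}\to0,\label{norm}
\end{gather}
where the last map is $D\mapsto(Dz_1,\dots,Dz_{d-1})$.

The next lemma adapts the argument behind the theorem of Zak and L'vovsky
(cf.\ \cite{Lv}, and \cite{W} for the use of $\DD$). The difficulty is that
sections of $L|_C$ need not extend to $Y$. We extend them with coefficients
in a flat bundle.

\begin{lemma}\label{L3}
$H^0(C,\DD|_C)=0$.
\end{lemma}

\begin{proof}
Put $W=H^0(C,L)$, and let $N$ be the normal bundle of $C$ in its embedding by
$W$. We first recall why $H^0(N(-2))=0$. As $\delta\geq2g+3$, Green's theorem
\cite[4.a.1]{Gr} says that this curve is projectively normal, that its ideal
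is generated by quadrics, and that their syzygies are generated by linear
ones. A non-zero section of $N(-2)$ is a homomorphism of degree $-2$ from the
ideal to the coordinate ring. In a suitable basis $Q_1,Q_2,\dots$ of the
quadrics it sends $Q_1$ to $1$ and the others to $0$. So no linear syzygy
involves $Q_1$. But the Koszul relation between $Q_1$ and $Q_2$ does, a
contradiction.

Consider the universal extension
\[
0\to\OO_Y\to U\to H^1(\OO_Y)\otimes\OO_Y\to0.
\]
The map $H^1(\OO_Y)\to H^1(U)$ is zero. Since $H^1(Y,\CC)\to H^1(\OO_Y)$ is
surjective, the extension comes from an extension of trivial local systems.
So $U$ has a flat connection for which the section $1\in\OO_Y$ is horizontal.

Let $\mathcal J$ be the ideal sheaf of $C$ in $Y$. By the Koszul complex and
\eqref{KV}, the map $H^1(\OO_Y)^{d-1}\to H^1(\mathcal J\otimes L)$ is
surjective. Therefore $H^1(\mathcal J\otimes L)\to
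H^1(U\otimes\mathcal J\otimes L)$ is zero. Hence the tautological section of
$W^*\otimes L|_C$ extends to a section $\sigma$ of $W^*\otimes U\otimes L$ on
$Y$. Differentiating in horizontal frames, we obtain an $\OO_Y$-linear map
\[
\psi:\DD\to E:=(W^*\otimes U)\oplus\OO_Y^{d-1},\qquad
D\mapsto(D\sigma,Dz_1,\dots,Dz_{d-1}).
\]
On $\DD_C$ it is the usual inclusion $\DD_C\subset W^*\otimes\OO_C$, whose
cokernel is $N(-1)$. By \eqref{norm}, $\psi$ is thus the inclusion of a
subbundle near $C$. The restriction of $Q=\coker\psi$ to $C$ is
$(W^*\otimes U|_C)/\DD_C$, an extension of a trivial bundle by $N(-1)$.
Consequently
\[
H^0(C,Q\otimes L^{-b})=0\quad\text{for all }b\geq1.
\]
Now $\mathcal J^b/\mathcal J^{b+1}$ is a sum of copies of $L^{-b}|_C$. So a
section of $Q$ which vanishes on $C$ vanishes to every order along $C$, and
hence on a neighbourhood of $C$. The same holds for regular functions near
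$C$, which are therefore constant.

Suppose that $0\neq D\in H^0(C,\DD|_C)$. The bundle $E$ is an extension of
trivial bundles, so $H^1(Y_i,E\otimes L^{-1})=0$ for $i\geq2$. Thus $\psi(D)$
extends to a section of $E$ on $Y$. Its image in $Q$ vanishes on $C$, hence
near $C$. This means that $D$ extends to a section $\tilde D$ of $\DD$ on a
neighbourhood of $C$.

For $x\in V$ the function $\tilde Dx$ is constant, so $\tilde D$ defines a
vector $v\in V^*$. At a general point of $Y$, the evaluation map embeds the
fibre of $\DD$ in $V^*$ as the affine tangent space of $X$. So $v\neq0$, and
$v$ lies on the general tangent space of $X$. By generic smoothness, the
projection from $v$ has fibres of positive dimension on $X$. Thus $X$ is a
cone, a contradiction.
\end{proof}

Twisting the normal sequence of $C\subset Y$ by $L^{-1}$, we get a coboundary
map
\[
\varepsilon:\CC^{d-1}\to H^1(T_C\otimes L^{-1}).
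\]

\begin{lemma}\label{L4}
If $q=0$, then $\varepsilon$ is injective. If $q>0$, then $d\leq g+k-1$.
\end{lemma}

\begin{proof}
Let $W_0\subset H^0(C,L)$ be the image of $H^0(Y,L)$, and put $w=\dim W_0$.
By Lemma \ref{L3}, the sequence \eqref{norm} embeds $\CC^{d-1}$ in
$H^1(\DD_C)$. The image is killed by the evaluation map
$H^1(\DD_C)\to H^0(Y,L)^*\otimes H^1(\OO_C)$, because this map factors through
$H^1(\DD|_C)$. So by \eqref{symb}, $\ker\varepsilon$ embeds in the kernel of
$H^1(C,L^{-1})\to W_0^*\otimes H^1(\OO_C)$. This kernel is dual to the
cokernel of the multiplication
\[
\mu:W_0\otimes H^0(K_C)\to H^0(K_C+L).
\]

Choose $w-2$ points $p_i$ in a general divisor of $W_0$. By the general
position theorem they impose independent conditions, and the sections
vanishing there form a pencil with base divisor exactly $\sum p_i$. As $L$ is
non-special, so is $L-\sum p_i$. By the base point free pencil trick, the
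pencil contributes a subspace of dimension $2g$ to the image of $\mu$. This
subspace vanishes at all the $p_i$, while the $p_i$ impose independent
conditions on the whole image. So $\rank\mu\geq2g+w-2$, and
\[
\dim\ker\varepsilon\leq\delta-g+1-w\leq k-g.
\]
If $q=0$, then $w=\delta-g+1$ by Lemma \ref{L2}, and $\varepsilon$ is
injective.

If $q>0$, then by Lemma \ref{L2}(a) and Hodge symmetry some regular $1$-form
on $Y$ restricts to a form $\omega\neq0$ on $C$. So $\omega:T_C\to\OO_C$
extends to $T_Y|_C$. Hence the image of $\varepsilon$ lies in the kernel of
$\omega:H^1(T_C\otimes L^{-1})\to H^1(C,L^{-1})$, which has dimension $2g-2$.
Therefore $d-1\leq(2g-2)+(k-g)$.
\end{proof}

For $q=0$ and $g\geq2$, let $Z\subset\PP^{g-1}$ be the image of the adjunction
map, that is, of the map given by $|K_Y+(d-1)L|$ (cf.\ Lemma \ref{L2}(b)).

\begin{lemma}\label{L5}
If $q=0$ and $g\geq2$, then $d\leq2g+3$. If moreover $d=\delta=2g+3$, then
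$Z$ is a rational normal curve.
\end{lemma}

\begin{proof}
Put $j=\dim Z$. Let $\tilde Z\to Z$ be a resolution with hyperplane class $H$.
If $Z$ is a scroll, we take the associated projective bundle over $\PP^1$. If
$Z$ is any other variety of minimal degree, we blow up its singular locus.
After modifying $Y$, and only then choosing the $z_i$, we may assume that the
adjunction map is a morphism $\varphi:Y\to\tilde Z$.

On $C$ it induces the canonical map, so $j\geq1$ and $H\cdot C=2g-2$. Since
$C$ passes through a general point, effective divisors on $\tilde Z$ have
non-negative degree on $C$. Since $Y$ dominates $\tilde Z$, we have
$h^1(\OO_{\tilde Z})=0$ and $h^0(\tilde Z,H)=g$.

Consider the sheaf of rank $j-1$
\[
\NN=\coker(T_C\to\varphi^*T_{\tilde Z}|_C)\otimes L^{-1}.
\]
The differential of $\varphi$ induces a generically surjective map
$\OO_C^{d-1}\to\NN$, and $\varepsilon$ factors through $H^0(\NN)$. In
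particular $\NN$ contains $\OO_C^{j-1}$ with a quotient of length $\deg\NN$.
So Lemma \ref{L4} gives
\begin{equation}\label{h0}
d-1\leq h^0(\NN)\leq\deg\NN+j-1.
\end{equation}
Put $\Gamma=K_{\tilde Z}+(j+1)H$. Then
\[
\deg\NN=6g-6-\Gamma\cdot C-(j-1)(\delta-2g+2).
\]
As $\delta-2g+2\geq5$ and $\codim Z=g-1-j$, we obtain
\begin{equation}\label{main}
d\leq2g+3-(\Gamma\cdot C-4\codim Z).
\end{equation}

We claim that $\Gamma\cdot C\geq4\codim Z$. If $K_{\tilde Z}+(j-1)H$ is
effective, then $\Gamma\cdot C\geq4g-4>4\codim Z$. Otherwise $Z$ has minimal
degree. For $j\geq2$ this follows from Lemma \ref{L2}(b),(c) applied to $Z$,
and for $j=1$ it holds because $Z$ is rational and $h^0(\tilde Z,H)=g$. By the
classification in \cite{EH} there are four cases.
\begin{itemize}
\item $Z=\PP^{g-1}$. We take $\tilde Z=Z$, and both sides are zero.
\item $Z$ is a quadric. Then $\Gamma-H$ is effective and $g=j+2$, so
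$\Gamma\cdot C\geq4+2(j-1)$.
\item $Z$ is a scroll of degree $g-j\geq2$ with ruling $F$. Then
$\Gamma=H+(g-j-2)F$. The image of $C$ spans $\PP^{g-1}$ and $C$ is not
rational, so $F\cdot C\geq2$. Hence
$\Gamma\cdot C\geq4\codim Z+2(j-1)$.
\item $Z$ is the Veronese surface or a cone over it. Let $\ell$ be the
pull-back of a line in $\PP^2$. Then $\Gamma=2H-\ell$ and $H-2\ell$ is
effective. As $g\geq6$, we get $\Gamma\cdot C\geq3g-3>12=4\codim Z$.
\end{itemize}
This proves the claim, and $d\leq2g+3$ follows from \eqref{main}.

Now let $d=\delta=2g+3$. Then equality holds in \eqref{h0} and in the claim.
So either $j=1$, as required, or $Z=\PP^{g-1}$ with $g\geq3$. In the latter
case $\deg\NN=g+4$. If $C$ is hyperelliptic, the torsion of $\NN$ has length
$2g+2>\deg\NN$. This is impossible for a sheaf generically generated by its
sections.

If $C$ is not hyperelliptic, then $\NN$ is locally free, and $\NN^*$ is a
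proper subsheaf of $\OO_C^{j-1}$. As $K_C$ is globally generated, it follows
that $h^1(\NN)=h^0(K_C\otimes\NN^*)<g(j-1)$. By Riemann-Roch the second
inequality of \eqref{h0} is then strict, a contradiction.
\end{proof}

\begin{lemma}\label{L6}
If $g\geq2$ and $d\geq\delta$, then $c\geq4$ and $X$ is projectively
equivalent to $W_c$.
\end{lemma}

\begin{proof}
Lemma \ref{L4} forces $q=0$. By Lemma \ref{L5},
$\delta\leq d\leq2g+3\leq2k+3\leq\delta$. So $g=k=c-2$, $d=\delta=2c-1$ and
$h^0(Y,L)=3c=\dim V$. Moreover $Z$ is a rational normal curve, so that we have
a morphism $\varphi:Y\to\PP^1$.

The general fibre $F$ satisfies $(g-1)F\cdot C=2g-2$. It is connected, for
otherwise the Stein factorization, whose base is rational, would give more
than $g$ adjoint sections. So the image of $F$ in $X$ is a quadric which spans
a $\PP^d$.

Let $E$ be the image of $V\otimes\OO_{\PP^1}\to\varphi_*L$. It is a globally
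generated bundle of rank $d+1$ with $H^0(E)=V$. Hence $\deg E=c$. The image of
$Y$ in $\PP(E)$ is the divisor of a section of
$\operatorname{Sym}^2E\otimes\OO(b)$, and $2c+b=\delta$ gives $b=-1$. Let
$x_1,\dots,x_c$ be a basis of $H^0(E(-1))$. Splitting $E$ into line bundles,
we see that the section has the form $\sum x_iy_i$ with $y_i\in V$.

Let $s,t$ be coordinates on $\PP^1$, and let $M$ be the matrix of linear forms
with rows $(sx_i)$ and $(tx_i)$. The image of $\PP(E)$ in $\PP^r$ is the
scroll $\rank M\leq1$. So $X$ is the closure of the set where $\rank M=1$ and
$My=0$. As $X$ is not a cone, the $3c$ entries of $M$ and $y$ span $V$. They
are therefore a basis of $V$.
\end{proof}

We turn to the balanced resultant variety $X$. Put $n=c+1$ and
$S=\CC[x_0,\dots,x_{\delta+c}]$, and set $x_a=0$ for all other integers $a$.
We number the coefficients so that
\[
F_u=\sum_{v=0}^{m_u}x_{nv+u}\,s^{m_u-v}t^v,\qquad
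m_u=\Big\lfloor\frac{\delta+c-u}{n}\Big\rfloor,\qquad0\leq u\leq c.
\]
A {\sl chain} of length $\nu$ is a sequence of integers $a=(a_1,\dots,a_\nu)$
such that $1\leq a_{i+1}-a_i\leq c$ for $0\leq i\leq\nu$, where $a_0=0$ and
$a_{\nu+1}=\delta+c$. It is minimal under inclusion if and only if
$a_{i+1}-a_{i-1}>c$ for $1\leq i\leq\nu$. To a chain we attach
\[
x^a=x_{a_1}\cdots x_{a_\nu},\qquad
\Delta(a)=\det\big(x_{a_i+n(j-i)}\big)_{1\leq i,j\leq\nu}.
\]
The chains are the subsets of $\{1,\dots,\delta+c-1\}$ which meet every
interval of $c$ consecutive elements. So the monomials of the minimal chains
are the minimal generators of
\[
J=\bigcap_{l=1}^{\delta}(x_l,\dots,x_{l+c-1}).
\]
We fix a graded monomial order in which, among monomials of equal degree, a
smaller sum of the squares of the indices gives a larger monomial. For forms
of equal degree, the next lemma and the comparison of degrees in its proof are
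due to \cite{CMSS}.

\begin{lemma}\label{L7}
$\ini\Delta(a)=x^a$ for every chain $a$. The determinants of the minimal
chains form a Gr\"obner basis of $I_X$, and $\ini I_X=J$.
\end{lemma}

\begin{proof}
Fix $\nu$. Call an integer $b$ {\sl admissible} if $b<0$ and
$b+(\nu+1)n>\delta+c$. The row $(x_{b+n},\dots,x_{b+\nu n})$ is then the
coefficient vector of a multiple of degree $\nu-1$ of some $F_u$. Any $\nu$
forms of degree $\nu-1$ with a common zero are linearly dependent. So the
determinant of any $\nu$ admissible rows lies in $I_X$.

The rows of $\Delta(a)$ belong to the integers $b_i=a_i-ni$. These are
admissible and strictly decreasing. By the rearrangement inequality, the
identity is the only permutation $\pi$ which minimizes $\sum(b_i+n\pi(i))^2$.
So $\ini\Delta(a)=x^a$, and $J\subset\ini I_X$. Both ideals have height $c$
and degree $\delta$, and $J$ is unmixed. Therefore they coincide.
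\end{proof}

We order the minimal chains as follows: $a'$ precedes $a$ if it is shorter, or
if it has the same length and is lexicographically larger. For a minimal chain
$a$ of length $\nu$ put
\[
U(a)=\bigcup_{i=1}^\nu\{e\in\mathbb Z:a_i<e\leq a_{i-1}+c\}.
\]
By minimality, the $i$-th set lies strictly between $a_i$ and $a_{i+1}$. For a
graded ideal $I$, let $I_{\leq\nu}$ be the ideal generated by its forms of
degree at most $\nu$.

That $J$ is componentwise linear also follows from \cite{HV} and \cite{HH}.
Part (b) of the next lemma carries this over to $I_X$.

\begin{lemma}\label{L8}
\begin{itemize}
\item[(a)] $(x^{a'}:a'\text{ precedes }a):x^a=(x_e:e\in U(a))$.
\item[(b)] $\ini((I_X)_{\leq\nu})=J_{\leq\nu}$ for every $\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $a_i<e\leq a_{i-1}+c$, and let $a^*$ arise from $a$ by replacing $a_i$
with $e$. Then $a^*$ is a chain, and every minimal chain contained in it
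precedes $a$. So $x_e$ lies in the colon ideal.

Conversely, we must show that every $a'$ which precedes $a$ meets $U(a)$.
Suppose it does not. Then $a'_i\leq a_i$ for all $i$ up to the length $\nu'$
of $a'$, by induction from $a'_i\leq a'_{i-1}+c\leq a_{i-1}+c$. If $\nu'$ is
less than the length $\nu$ of $a$, we get
$\delta\leq a'_{\nu'}\leq a_{\nu-1}<\delta$. If $\nu'=\nu$, then $a'$ is not
lexicographically larger than $a$. Both are absurd.

(b) By (a), the syzygies of the generators of $J_{\leq\nu}$ are generated by
relations
\[
x_ex^a=x_{a_i}w\,x^{a'}.
\]
Here $a$ is a minimal chain of length $\lambda\leq\nu$, the data $e,i,a^*$ are
as above, $a'\subset a^*$ is minimal, and $w=x^{a^*}/x^{a'}$. We show that
\begin{equation}\label{spair}
x_e\Delta(a)-x_{a_i}w\,\Delta(a')
\end{equation}
is a sum of terms $x_lf$ with $f\in(I_X)_\lambda$ and $\ini(x_lf)<x_ex^a$. By
Lemma \ref{L7}, each such $f$ has a standard expression in the determinants of
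minimal chains of length at most $\lambda$. So Buchberger's criterion will
prove (b).

The difference $\Delta(a^*)-w\Delta(a')$ lies in $(I_X)_\lambda$, and all its
monomials are smaller than $x^{a^*}$. Hence we may replace \eqref{spair} by
$x_e\Delta(a)-x_{a_i}\Delta(a^*)$. Take the $\lambda+1$ admissible rows which
belong to
\[
b_1>\dots>b_{i-1}>e-ni>b_i>\dots>b_\lambda,
\]
and repeat the $i$-th column. The resulting determinant is zero. Expanding it
along one copy of that column gives a relation among terms $\pm x_lf$ with
$f\in(I_X)_\lambda$. Up to sign, two of these terms are $x_e\Delta(a)$ and
$-x_{a_i}\Delta(a^*)$. The monomial $x_ex^a$ comes from assigning the columns
$1,\dots,i,i,\dots,\lambda$ to the rows in this order. In each of the other
terms a different row is assigned to column $i$. So by the rearrangement
inequality all their monomials are smaller than $x_ex^a$.
\end{proof}

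\noindent{\em Proofs.} We start with Theorems \ref{T1} and \ref{T2}. Let
$\delta<2c$, let $X$ not be a cone, and assume that $d\geq\delta$ or $d>2k+3$.
Then $d\geq3$ and $\delta\geq3$. We distinguish cases by the sectional genus.

Let $g=0$. By Lemma \ref{L2}, $X'$ has minimal degree. It is not a cone, a
quadric or a surface. So it is a smooth scroll, and Lemma \ref{L1}(b) gives
Theorem \ref{T2} and case (a) of Theorem \ref{T1}.

Let $g\geq1$. Then $q=0$, since otherwise $d\leq2k-1$ by Lemma \ref{L4}. If
$g\geq2$, then $d\leq2k+3$ by Lemma \ref{L5}. Hence $d\geq\delta$, and Lemma
\ref{L6} gives case (b).

There remains $g=1$. By Lemma \ref{L2}(b), $X'$ has almost minimal degree, and
its codimension is $\delta-2\geq3$. It is not a birational projection of a
variety of minimal degree, so it is arithmetically normal and Gorenstein (cf.\
\cite[Theorem 1.2]{BS2}). By Fujita's classification, such a variety has
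dimension at most $4$ if it is not a cone and has codimension at least $4$
(cf.\ \cite[(8.11), (9.17)]{Fu} and \cite[Section 3]{BS1}). As $d\geq5$, we
get $\delta=5$, $c=3$ and $X=X'$. So $X$ is defined by the Pfaffians of a skew
symmetric $5\times5$ matrix of linear forms (cf.\ \cite[Theorem 2.2]{BS1}).
The entries span $S_1$, since $X$ is not a cone. Thus $X$ is a linear section
of $\mathbb G(1,4)$ of dimension $5$ or $6$. These are the cases (c) and (d),
and only (d) satisfies $d>2k+3$.

Conversely, all varieties listed in Theorem \ref{T1} satisfy $d\geq\delta$
(cf.\ Lemma \ref{L1} and Example \ref{E2}).

For Corollary \ref{C2} we may assume that $X$ is not a cone. For
$\mathbb G(1,4)$ we have $\pd A_X=3$. In all other cases $d\leq\delta$, and
$\pd A_X\leq r=d+c$ because $\depth A_X\geq1$.

Next we prove Theorem \ref{T3}. The condition that the kernel in \eqref{quot}
be balanced is open, and by Lemma \ref{L1}(a) some projection of the Segre
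variety satisfies it. This gives the first assertion.

Put $I=I_X$. By Lemma \ref{L8}(a), the module $J_{\leq\nu}/J_{\leq\nu-1}$ has
a filtration with factors $S/(x_e:e\in U(a))(-\nu)$, one for each minimal
chain $a$ of length $\nu$. So it has a linear resolution, whose $l$-th module
has rank $\sum_a\binom{|U(a)|}{l}$ (cf.\ \cite{HT}). By induction
$\reg J_{\leq\nu}\leq\nu$, and Lemma \ref{L8}(b) gives
$\reg I_{\leq\nu}\leq\nu$.

It follows that $I_{\leq\nu}/I_{\leq\nu-1}$ has a linear resolution too. By
Lemma \ref{L8}(b) it has the same Hilbert series as
$J_{\leq\nu}/J_{\leq\nu-1}$, hence the same Betti numbers. In the long exact
sequence of $\Tor$ for $I_{\leq\nu-1}\subset I_{\leq\nu}$, the connecting maps
vanish for reasons of degree. Therefore
\[
\beta_{i,\nu-1}=\sum_a\binom{|U(a)|}{i-1},
\]
where $a$ runs over the minimal chains of length $\nu$. In particular the
determinants of the minimal chains generate $I$ minimally. The substitution
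$h_s=c-(a_{s+1}-a_s)$ matches these chains with the sequences in (a), for
$j=\nu-1$, and $|U(a)|=h_0+\dots+h_{\nu-1}$. This proves (a).

Such sequences exist if and only if
$0\leq\nu c-\delta\leq\lceil(\nu+1)/2\rceil(c-1)$. The second inequality says
that $l\leq m_0$ if $\nu=2l-1$, and that $l\leq m_1$ if $\nu=2l$. So the
largest possible $\nu$ is $m_0+m_1$; it satisfies the first inequality since
$\delta\leq m_0+cm_1$. For given $\nu$, the maximum of
$h_0+\dots+h_{\nu-1}$ is
\[
\min\{\nu c-\delta,\ \lceil\nu/2\rceil(c-1)\}.
\]
It is attained by filling $h_0,h_2,h_4,\dots$ in turn, and it does not
decrease with $\nu$. This proves (b).

Finally we prove Corollary \ref{C1}. The locally free quotients of
$V\otimes\OO_{\PP^1}$ of rank $d$ and degree $\delta$ form an irreducible
family (cf.\ \cite{St}). In \eqref{quot}, the conditions that $E$ be balanced
and that the kernel be balanced are both open and non-empty. So $X$ is a
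general linear section of the balanced resultant variety $R$. If $d+c\geq p$,
then $\depth A_R=\delta+c+1-p>\delta-d$. Hence the $\delta-d$ general linear
forms are a regular sequence on $A_R$, and the quotient has positive depth. By
Bertini's theorem this quotient is $A_X$. So $X$ and $R$ have the same Betti
diagram. \qed

\section{Examples}

The first example shows that the hypothesis $\delta<2c$ cannot be weakened.

\begin{example}\label{E1}
Let $c\geq2$ and $d\geq3$. In $\PP^{c+d}$, with coordinates
$x_0,\dots,x_c,y_1,\dots,y_d$, take the cone over the rational normal curve of
degree $c$ in the variables $x_i$. Cut it with the quadric
$y_1^2+\dots+y_d^2=Q(x)$, where $Q$ is general. The result $X$ is a variety of
codimension $c$, degree $2c$ and dimension $d$. Differentiation in the
direction of a vertex would kill all quadrics of $I_X$, and no non-zero
direction does so. Thus $X$ is not a cone, while $d$ is arbitrary.
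\end{example}

\begin{example}\label{E2}
Let $c\geq3$. The locus $\rank M\leq1$ in $\PP^{3c-1}$ is a scroll of degree
$c$. The first entry of $My$ cuts out on it the union of $W_c$ and one ruling
$F$. So $W_c$ has codimension $c$, and its dimension and degree equal $2c-1$.
It is not a cone, for the same reason as in Example \ref{E1}.

Its general curve section is a smooth curve of class $2H-F$ on a surface
scroll of degree $c$, and hence has genus $c-2=k$. So $W_c$ is not a
birational projection of a scroll, although $d=2k+3$. The hypothesis on $d$ in
Theorem \ref{T2} is therefore sharp for every $k\geq1$. The curve section is
hyperelliptic of degree $2g+3$, the case in which \cite{CD} obtains a
universal extension.
\end{example}

Now we evaluate Theorem \ref{T3} in small codimension.

\begin{example}\label{E3}
Let $k=1$ and $c=3$. In row $1$ there are three sequences $h$, for which
$h_0+h_1$ equals $1,1,0$. In row $2$ there are six, for which $h_0+h_1+h_2$
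equals $4,3,3,2,2,2$. So $R(2,1,1,1)$ has the diagram
\begin{center}
\begin{tabular}{|c|ccccc|}
\hline
 &1&2&3&4&5\\ \hline
1&3&2&0&0&0\\
2&6&16&15&6&1\\ \hline
\end{tabular}\;.
\end{center}
This is the diagram of \cite[Theorem 2.2(c)]{BS1}. In the same way $c=2$ and
$c=4$ give those of \cite[Theorems 2.1(b) and 2.3(d)]{BS1}.
\end{example}

\begin{example}\label{E4}
Let $k=2$. The diagrams of $R(2,2,1)$ and $R(2,2,1,1)$ are
\begin{center}
\begin{tabular}{|c|ccc|}
\hline
 &1&2&3\\ \hline
1&0&0&0\\
2&4&3&0\\
3&1&2&1\\ \hline
\end{tabular}
\quad and\quad
\begin{tabular}{|c|ccccc|}
\hline
 &1&2&3&4&5\\ \hline
1&1&0&0&0&0\\
2&10&21&14&3&0\\
3&1&4&6&4&1\\ \hline
\end{tabular}\;,
\end{center}
and that of $R(2,2,1,1,1)$ is
\begin{center}
\begin{tabular}{|c|ccccccc|}
\hline
 &1&2&3&4&5&6&7\\ \hline
1&3&2&0&0&0&0&0\\
2&18&62&84&57&20&3&0\\
3&1&6&15&20&15&6&1\\ \hline
\end{tabular}\;.
\end{center}
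By Corollary \ref{C1} these are also the diagrams of the general rational
quintic curve in $\PP^3$, the general rational surface scroll of degree $6$ in
$\PP^5$, and the general rational threefold scroll of degree $7$ in $\PP^7$.
\end{example}

\begin{example}\label{E5}
Let $1\leq k\leq c+1$, and let $X$ be the resultant variety of $k$ quadratic
and $c+1-k$ linear forms. By Theorem \ref{T3},
\[
\depth A_X=\delta+c+1-(2c-1)=k+3.
\]
For $c\geq k+3$ the variety satisfies the hypotheses of Theorem \ref{T2}. So
the bound in part (c) of that theorem is sharp for every $k\geq1$.
\end{example}

\begin{remark}
The proof of Theorem \ref{T3} works over every algebraically closed field. The
proofs of Theorems \ref{T1} and \ref{T2} use characteristic zero. We have not
determined the Betti diagrams of the unbalanced resultant varieties, nor those
of special linear sections. By Theorem \ref{T2}, these are what is still
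needed for a complete list of the Betti diagrams with $\delta<2c$ and
$d>2k+3$, together with the general sections outside the range of Corollary
\ref{C1}.
\end{remark}

\end{document}
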